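\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\dx}{\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Strip}{\mathcal{S}}
\newcommand{\Ok}[1]{\mathcal{O}_{k}(#1)}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{A short proof of the explicit formula for a Ces\`aro average of
Goldbach numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P32; Secondary 11M26}
\keywords{Goldbach numbers, explicit formulae, Ces\`aro averages}

\begin{abstract}
Write $r_G(n)=\sum_{m_1+m_2=n}\Lambda(m_1)\Lambda(m_2)$, with $\Lambda$
the von Mangoldt function. We give a short proof of the formula of
Languasco and Zaccagnini that expresses $\sum_{n\le N}r_G(n)(1-n/N)^k$
through the zeros of the Riemann zeta-function. It was first stated for
$k>1$ with the error term $\Ok{N^{1/2}}$, which is too small and was
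later corrected to $\Ok{N}$. For every $k>1/2$ we prove the corrected
formula, and we recover the error term $\Ok{N^{1/2}}$ by restoring two
missing terms. The proof consists of a classical explicit formula in one
variable, applied twice, and one inequality for the Gamma function.
\end{abstract}
\maketitle

\section{Introduction}

Languasco \& Zaccagnini \cite{LZ} discovered an unconditional explicit
formula for the Ces\`aro average
\[
  G_k(N)=\sum_{n\le N} r_G(n)\frac{(1-n/N)^k}{\Gamma(k+1)},
  \qquad\text{where}\quad
  r_G(n)=\sum_{m_1+m_2=n}\Lambda(m_1)\Lambda(m_2).
\]
Its main terms are
\[
  M_k(N)=\frac{N^2}{\Gamma(k+3)}
  -2\sum_{\rho}\frac{\Gamma(\rho)}{\Gamma(\rho+k+2)}N^{\rho+1}
  +\sum_{\rho_1}\sum_{\rho_2}
   \frac{\Gamma(\rho_1)\Gamma(\rho_2)}{\Gamma(\rho_1+\rho_2+k+1)}
   N^{\rho_1+\rho_2},
\]
each sum being over the non-trivial zeros of $\zeta(s)$, counted with
multiplicity. The purpose of this note is to give a short proof of their
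formula, in the following form.

\begin{Theorem}
\label{main}
Let $k>1/2$. For every integer $N\ge1$,
\begin{equation}
\label{full}
  G_k(N)=M_k(N)-2\log(2\pi)
  \Bigl(\frac{N}{\Gamma(k+2)}
   -\sum_{\rho}\frac{\Gamma(\rho)}{\Gamma(\rho+k+1)}N^{\rho}\Bigr)
  +\Ok{N^{1/2}},
\end{equation}
and all the series involved converge absolutely. In particular
\begin{equation}
\label{short}
  G_k(N)=M_k(N)+\Ok{N},
\end{equation}
and this error term is best possible, since
\begin{equation}
\label{sharp}
  \lim_{N\to+\infty}\frac{G_k(N)-M_k(N)}{N}
  =-\frac{2\log(2\pi)}{\Gamma(k+2)}.
\end{equation}
\end{Theorem}

Theorem~1 of \cite{LZ}, as printed, asserts that
$G_k(N)=M_k(N)+\Ok{N^{1/2}}$ for $k>1$. By \eqref{sharp}, \emph{that
statement is false}. The slip is in Lemma~1 of \cite{LZ}, where the
constant $(\zeta'/\zeta)(0)=\log(2\pi)$ is absorbed into an error term of
size $|z|^{1/2}$, although $|z|$ can be as small as $1/N$. The need for
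a correction is known: the amended statement is \eqref{short} for $k>1$,
see Languasco \cite{L} and the account in \cite[\S1]{BKP}.
Theorem~\ref{main} contains the amended statement, and \eqref{full} has
the precision originally claimed.

Theorem~\ref{main} itself is not new. The argument in \cite{LZ}, which
needs $k>1$, squares an expansion of $\sum_m\Lambda(m)e^{-mz}$ and inverts
a Laplace transform. Most of its length goes into exchanging the sums
over zeros with the line integral, and into the convergence of the double
series. Goldston \& Yang \cite{GY} treated $k=1$ under the Riemann
Hypothesis. Br\"udern, Kaczorowski \& Perelli \cite{BKP} obtained an exact
formula for all $k>0$, which is more than we prove here. They shift both
lines in a double Mellin integral. For the second shift they continue two
auxiliary functions analytically and bound them uniformly in a complex
parameter (their Propositions~1 and~2). They also state, without the
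details, a sharper form of \eqref{full} for $k>1/2$, obtained by stopping
the shifts early. Cantarini, Gambini \& Zaccagnini \cite{CGZ1} pass from
$k=1$ to general weights. They rely on \cite{BKP} for the case $k=1$, and
for moving both lines to real part $-1/2$ in that case.

Our method rests on the classical explicit formula for the Ces\`aro
averages of $\Lambda$, which is also used in \cite[\S2.8]{BKP} and is
proved in Lemma~\ref{one-variable} below. If its remainder is kept as a
line integral, it takes the form
\begin{equation}
\label{idea}
  \sum_{m<x}\Lambda(m)\frac{(x-m)^w}{\Gamma(w+1)}
  =\int\frac{x^{w+s}}{\Gamma(w+s+1)}\,\dx\mu(s),
\end{equation}
with a measure $\mu$ that depends on neither $x$ nor $w$. The integrand
on the right is again a Ces\`aro weight, now of order $w+s$, so
\eqref{idea} can be applied to its own output. Since it is an identity,
no uniformity in $w$ is needed, and there is no second contour to shift.
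The only sum to be exchanged with the integral in \eqref{idea} is a finite
one. A single inequality, Lemma~\ref{majorant}, then gives both the error
term and the convergence of the double series, with no division into
cases.

Two further ideas have antecedents. Cantarini \cite{C} applied explicit
formulae in one variable twice in succession for $k=0$. In \S4 of that
paper he suggested doing so for $k>0$, expecting a large number of terms;
the form \eqref{idea} is what avoids them. The separation of the two
ordinates in Lemma~\ref{majorant} occurs in \cite[\S2]{CGZ2} for pairs of
zeros on the critical line whose ordinates have the same sign.

\section{Settings}
\label{settings}

We write $s=\sigma+it$, $s_j=\sigma_j+it_j$ and $\rho=\beta+i\gamma$, and
$\int_{(c)}$ denotes integration upwards along the line $\sigma=c$.
Stirling's formula \cite[\S4.42]{T} gives
\begin{equation}
\label{Stirling}
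  |\Gamma(s)|\asymp|t|^{\sigma-1/2}e^{-\pi|t|/2}
  \qquad(|t|\ge1),
\end{equation}
uniformly for $\sigma$ in a bounded interval. We use the following
textbook facts about $\zeta(s)$; see Davenport \cite[Ch.~12--17]{D}.
\begin{enumerate}
\item[(a)] The non-trivial zeros satisfy $0<\beta<1$, and for $T\ge2$
there are $\ll T\log T$ of them with $|\gamma|\le T$.
\item[(b)] On the line $\sigma=-1/2$ we have
$(\zeta'/\zeta)(s)\ll\log(|t|+2)$.
\item[(c)] There are arbitrarily large $T$ such that
$(\zeta'/\zeta)(\sigma\pm iT)\ll\log^2T$ uniformly for
$-1\le\sigma\le2$.
\end{enumerate}

Let $\Strip$ be the strip $-1/2\le\sigma\le1$. We define a complex measure
$\mu$ on $\Strip$ by
\begin{equation}
\label{mu}
  \int f\,\dx\mu
  =f(1)-\sum_{\rho}\Gamma(\rho)f(\rho)-\log(2\pi)f(0)
  -\frac1{2\pi i}\int_{(-1/2)}\frac{\zeta'}{\zeta}(s)\Gamma(s)f(s)\,\dx s.
\end{equation}
Thus $\mu$ consists of point masses at $1$, at the zeros and at $0$,
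together with a density on the line $\sigma=-1/2$. Let $|\mu|$ be its
total variation. By (a) and (b), if $f$ is continuous on $\Strip$ and
$\delta>0$, then
\begin{equation}
\label{criterion}
  \Gamma(s)f(s)\ll|t|^{-1-\delta}\quad(s\in\Strip,\ |t|\to+\infty)
  \qquad\Longrightarrow\qquad
  \int|f|\,\dx|\mu|<+\infty.
\end{equation}
Taking $f=1$ shows that $\mu$ is finite. Lastly, for $x>0$ and $w\in\C$
we put
\[
  h_w(x)=\frac{x^w}{\Gamma(w+1)},
\]
which is an entire function of $w$.

\section{Inserting zeros}
\label{inserting}

Fix $k>1/2$, so that $\Re(k+s)>0$ for all $s\in\Strip$. We apply
Lemma~\ref{one-variable} below to the sum over $m_2$, with $x=N-m_1$ and
$w=k$, and then to the finite sum over $m_1$, with $x=N$ and $w=k+s_2$:
\begin{align*}
  N^kG_k(N)
  &=\sum_{m_1<N}\Lambda(m_1)\sum_{m_2<N-m_1}\Lambda(m_2)\,h_k(N-m_1-m_2)\\
  &=\int\sum_{m_1<N}\Lambda(m_1)\,h_{k+s_2}(N-m_1)\,\dx\mu(s_2)\\
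  &=\int\Bigl(\int h_{k+s_1+s_2}(N)\,\dx\mu(s_1)\Bigr)\dx\mu(s_2).
\end{align*}
In other words,
\begin{equation}
\label{identity}
  G_k(N)=\iint\frac{N^{s_1+s_2}}{\Gamma(s_1+s_2+k+1)}
  \,\dx\mu(s_1)\,\dx\mu(s_2).
\end{equation}
In \S\ref{convergence} we check that
\begin{equation}
\label{Ck}
  C_k=\iint\frac{\dx|\mu|(s_1)\,\dx|\mu|(s_2)}{|\Gamma(s_1+s_2+k+1)|}
  <+\infty.
\end{equation}
As $|N^{s_1+s_2}|\le N^2$, the double integral \eqref{identity} converges
absolutely, and by Fubini's theorem we may split it at will. We write
$G_k(N)=I_1+I_2$, where $I_1$ comes from the pairs of point masses, and
$I_2$ from the pairs $(s_1,s_2)$ with at least one member on the line
$\sigma=-1/2$.

\subsection{Evaluation of $I_1$}

This is an absolutely convergent series, whose terms we read off from
\eqref{mu}. The pairs $(1,1)$, $(1,\rho)$, $(\rho,1)$ and
$(\rho_1,\rho_2)$ give exactly $M_k(N)$. Adding the pairs that contain
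$0$, we find
\[
  I_1=M_k(N)-2\log(2\pi)
  \Bigl(\frac{N}{\Gamma(k+2)}
   -\sum_{\rho}\frac{\Gamma(\rho)}{\Gamma(\rho+k+1)}N^{\rho}\Bigr)
  +\frac{\log^2(2\pi)}{\Gamma(k+1)}.
\]

\subsection{Estimate of $I_2$ and conclusion}

In $I_2$ we have $\sigma_1+\sigma_2\le1-1/2$, and hence
\[
  |I_2|\le C_kN^{1/2}.
\]
This proves \eqref{full}. Since $\sum_\rho|\Gamma(\rho)/\Gamma(\rho+k+1)|$
converges and every $\beta$ is less than $1$, dominated convergence shows
that the sum over $\rho$ displayed in \eqref{full} is $o(N)$ as
$N\to+\infty$. This gives \eqref{short} and \eqref{sharp}. It remains to
prove Lemma~\ref{one-variable} and \eqref{Ck}.

\section{Lemmas}

\begin{Lemma}
\label{one-variable}
For $x>0$ and $w\in\C$ with $\Re(w)>0$, we have
\[
  \sum_{m<x}\Lambda(m)\,h_w(x-m)=\int h_{w+s}(x)\,\dx\mu(s),
\]
and the integral converges absolutely.
\end{Lemma}

\begin{proof}
Here $x$ and $w$ are fixed, and the implied constants may depend on both.
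By \eqref{Stirling},
\begin{equation}
\label{decay}
  \Gamma(s)h_{w+s}(x)\ll|t|^{-1-\Re(w)}
  \qquad(-1/2\le\sigma\le2,\ |t|\to+\infty),
\end{equation}
so absolute convergence follows from \eqref{criterion}.

Let $F(u)=h_w(x-u)$ for $0<u<x$, and $F(u)=0$ for $u\ge x$. Euler's Beta
integral gives $\int_0^{+\infty}F(u)u^{s-1}\,\dx u=\Gamma(s)h_{w+s}(x)$
for $\sigma>0$. The function $F$ is continuous, and by \eqref{decay} its
Mellin transform is absolutely integrable on $\sigma=2$. Mellin inversion
therefore holds at every point $u=m$, and as
$\sum_m\Lambda(m)m^{-2}<+\infty$ we get
\[
  \sum_{m\ge1}\Lambda(m)F(m)
  =-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}{\zeta}(s)\Gamma(s)h_{w+s}(x)\,\dx s.
\]
We move the line to $\sigma=-1/2$, crossing at the heights $\pm T$ given
by (c). By \eqref{decay} the horizontal segments contribute
$\ll T^{-1}\log^2T$, which tends to $0$. The factor $h_{w+s}(x)$ is entire
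in $s$. The poles of $-(\zeta'/\zeta)(s)\Gamma(s)$ between the two lines
are simple and lie at $1$, at the zeros $\rho$ and at $0$. Their residues
are, respectively, $1$, $-\Gamma(\rho)$ times the multiplicity of $\rho$,
and $-(\zeta'/\zeta)(0)=-\log(2\pi)$. The result is the right-hand side of
\eqref{mu} with $f(s)=h_{w+s}(x)$.
\end{proof}

\begin{Lemma}
\label{majorant}
Let $k>1/2$ and $W(s)=e^{\pi|t|/2}(k+3+|t|)^{-\sigma-k/2-1/4}$. Then,
for $s_1,s_2\in\Strip$,
\[
  \frac1{|\Gamma(s_1+s_2+k+1)|}\ll_k W(s_1)W(s_2).
\]
\end{Lemma}

\begin{proof}
Put $b_j=\sigma_j+k/2+1/4$ and $b=b_1+b_2$. Then $b_j>0$, $b<k+3$ and
$\Re(s_1+s_2+k+1)=b+1/2$. The function
$\varphi(u)=e^{\pi u/2}(k+3+u)^{-b}$ increases for $u\ge0$, because its
logarithmic derivative exceeds $\pi/2-1$. By \eqref{Stirling}, and since
$1/\Gamma$ is bounded on compact sets,
\[
  \frac1{|\Gamma(s_1+s_2+k+1)|}
  \ll_k\varphi(|t_1+t_2|)
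  \le\varphi(|t_1|+|t_2|)
  =\prod_{j=1}^2\frac{e^{\pi|t_j|/2}}{(k+3+|t_1|+|t_2|)^{b_j}}.
\]
As $b_j>0$, the $j$-th factor is at most $W(s_j)$.
\end{proof}

\section{Convergence of the double integral}
\label{convergence}

By \eqref{Stirling} we have $\Gamma(s)W(s)\ll_k|t|^{-k/2-3/4}$ for
$s\in\Strip$ and $|t|\ge1$. For $k>1/2$ we have $k/2+3/4>1$, so
\eqref{criterion} applies to $W$, and Lemma~\ref{majorant} yields
\[
  C_k\ll_k\Bigl(\int W\,\dx|\mu|\Bigr)^2<+\infty.
\]
This is \eqref{Ck}, and the proof of Theorem~\ref{main} is complete.
\qed

\begin{thebibliography}{9}

\bibitem{BKP}
J.~Br\"udern, J.~Kaczorowski and A.~Perelli,
\emph{Explicit formulae for averages of Goldbach representations},
Trans. Amer. Math. Soc. \textbf{372} (2019), 6981--6999;
arXiv:1712.00737 (whose numbering we follow).

\bibitem{C}
M.~Cantarini,
\emph{Explicit formula for the average of Goldbach and prime tuples
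representations}, arXiv:1801.08475 (2018).

\bibitem{CGZ1}
M.~Cantarini, A.~Gambini and A.~Zaccagnini,
\emph{Laplace convolutions of weighted averages of arithmetical
functions}, arXiv:2401.07531 (2024).

\bibitem{CGZ2}
M.~Cantarini, A.~Gambini and A.~Zaccagnini,
\emph{On the discrete convolution of the Liouville and M\"obius
functions}, arXiv:2603.10241 (2026).

\bibitem{D}
H.~Davenport,
\emph{Multiplicative Number Theory}, third ed., Graduate Texts in
Mathematics, vol.~74, Springer, 2000.

\bibitem{GY}
D.~A. Goldston and L.~Yang,
\emph{The average number of Goldbach representations},
arXiv:1601.06902 (2016).

\bibitem{L}
A.~Languasco,
\emph{Applications of some exponential sums on prime powers: a survey},
Riv. Mat. Univ. Parma \textbf{7} (2016), 19--37.

\bibitem{LZ}
A.~Languasco and A.~Zaccagnini,
\emph{A Ces\`aro average of Goldbach numbers},
Forum Math. \textbf{27} (2015), 1945--1960; arXiv:1206.0251.

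\bibitem{T}
E.~C. Titchmarsh,
\emph{The Theory of Functions}, second ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
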